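\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Monodromy Groups of Walrasian Equilibrium Prices:\\
A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When endowments travel around a loop of regular exchange economies, the equilibrium prices are
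permuted. Loi and Matta obtained a transposition with $L\ge3$ goods and $2L+2$ consumers, tracking
only the equilibria in a compact price region. They asked whether the complete equilibrium set can
have nontrivial monodromy. We determine all monodromy groups of the complete equilibrium set, for
every number of goods and consumers. With at most two goods or at most two consumers the group is
trivial. With at least three of each, the only restriction is the index theorem: every subgroup of
$\Sy_{k+1}\times\Sy_k$ is the exact monodromy group of a connected component of regular economies with
$2k+1$ equilibria. One profile of smooth homothetic preferences produces all these groups, whether or
not total resources are held fixed. In particular, a loop of regular economies may admit no continuous
equilibrium selection. We also give an explicit economy with three CES consumers and exactly three
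equilibria, in which a redistribution loop exchanges two equilibria that remain stable under
t\^atonnement throughout.
\end{abstract}

\section{Introduction}\label{sec:intro}

Take an exchange economy with several equilibria, and move its endowments around a closed path on
which no equilibrium becomes singular. Each equilibrium price can be followed in exactly one way, and
when the path closes the prices have been permuted. Which permutations, and which groups of
permutations, can arise? We answer this question for every number $L$ of goods and every number $M$ of
consumers.

Loi and Matta \cite{lm26} call the permutation \emph{real monodromy} and show that it need not be the
identity. For each $L\ge3$ they construct a redistribution loop with at most $2L+2$ consumers, and a
loop of preferences with at most $2L$ consumers, along which two of the three equilibria in a compact
price region are exchanged \cite[Theorem~8.1]{lm26}. They also show that this is impossible for
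$L\le2$. Equilibria outside the region are not controlled, so their loops are not known to consist of
regular economies. They leave open whether the complete equilibrium set can be controlled, and whether
the full covering over the regular economies can have nontrivial monodromy
\cite[Remark~8.6]{lm26}.

Both questions have a positive answer, and the possible groups can be listed. A regular economy has
$k+1$ equilibria of index $+1$ and $k$ of index $-1$, for some $k\ge0$. Continuation preserves the
index, so the monodromy group lies in the product $\Sy_{k+1}\times\Sy_k$ of two symmetric groups. Our
main result, Theorem~\ref{thm:main}, is the following dichotomy.
\begin{quote}
\emph{If $\min\{L,M\}\le2$, the monodromy group is always trivial. If $\min\{L,M\}\ge3$, there is one
profile of smooth preferences for which every subgroup of every $\Sy_{k+1}\times\Sy_k$ is the monodromy
group of some regular endowment.}
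\end{quote}
The group here is formed by all loops of regular endowments and acts on all equilibria.
Theorem~\ref{thm:loops} recovers both loops of \cite{lm26} with three consumers, which is optimal, with
the complete equilibrium set, and with any index-preserving permutation in place of the transposition.

The phenomenon also occurs with textbook preferences. Theorem~\ref{thm:ces} gives a loop of
three-good, three-consumer CES economies, each with exactly three equilibria. The two equilibria that
are exchanged are locally stable at every point of the loop. Thus ordinary price adjustment can carry
the market from one to the other.

The proof has two main ingredients. The first is a family of three consumers whose equilibrium
equation can be written down at every price and every endowment, and contains a freely chosen map of
the plane. The second is a way of cutting the monodromy down to a prescribed subgroup $G$. We choose a
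graph of endowments whose loops generate $G$, and then alter preferences so that every endowment on the
boundary of a thin neighborhood of the graph acquires an extra equilibrium. The number of equilibria is
constant along regular paths, so no regular loop can leave the neighborhood.

The covering structure comes from the theory of regular economies
\cite{debreu70,dierker72,mascolell85,balasko88}, and Matta \cite{matta21} discusses noncontractible
loops of regular parameters. Our consumers are built in the spirit of Mantel
\cite{mantel74,mantel76}, who realized arbitrary smooth excess demand on a compact price set with
homothetic preferences. Mas-Colell \cite{mascolell77} prescribed the complete equilibrium set of a
single economy. These realization theorems concern one endowment at a time. With preferences fixed, the
dependence of equilibria on endowments is subject to real restrictions \cite{bm96,cekp04}; our result
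says that they place no further limit on the monodromy group. The CES example is a three-good relative
of the symmetric examples of Toda and Walsh \cite{todawalsh17}.

The classification describes what is possible and makes no claim about what is typical. The
preferences in it are constructed for the purpose, and stability of the permuted equilibria is
established only in the CES example.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:formal} solves a planar version of the
problem, and Sections~\ref{sec:three} and~\ref{sec:any} realize the solution by exchange economies.
Section~\ref{sec:main} states the main theorems. Sections~\ref{sec:two}--\ref{sec:implications} treat
the two-consumer obstruction, the CES example, and the consequences for selection.
Section~\ref{sec:conclusion} concludes, and an appendix proves a duality lemma.

\section{Preliminaries}\label{sec:prelim}

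We work with smooth preferences and strictly positive endowments, so that the equilibria of regular
economies form a covering without any restriction on prices.

\begin{definition}[Smooth economy]
A utility $u\colon\R^L_{++}\to\R$ is \emph{smooth} if it is $C^\infty$, $\nabla u\gg0$, $D^2u$ is
negative definite on $\nabla u^\perp$, and its upper contour sets are closed in $\R^L$. A \emph{smooth
economy} consists of a profile of $M$ smooth utilities and an endowment
$\omega=(\omega_1,\dots,\omega_M)\in\Omega=(\R^L_{++})^M$. Its total resources are $r=\sum_i\omega_i$.
\end{definition}

Let $Z(p,\omega)$ be aggregate excess demand and $w_i=p\cdot\omega_i$ the wealth of consumer $i$. An
\emph{equilibrium} is a ray of prices $p\gg0$ with $Z(p,\omega)=0$. At an equilibrium, $J=D_pZ$
satisfies $Jp=0$ and $p^\top J=0$. Hence
\begin{equation}\label{eq:form}
(\xi,\eta)\longmapsto-\eta^\top J\xi
\end{equation}
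is a bilinear form on $\R^L/\R p$. The equilibrium is \emph{regular} if this form is nondegenerate, and
its \emph{index} is the sign of the determinant of the form in any basis. The first $L-1$ unit vectors
give the usual definition by the reduced Jacobian. If the form is positive for all $\xi=\eta\notin\R p$,
the equilibrium ray is locally asymptotically stable under the t\^atonnement $\dot p=Z(p,\omega)$.

Fix a profile, and let $\mathcal R\subset\Omega$ be the set of endowments all of whose equilibria are
regular. We use the following standard facts \cite{debreu70,dierker72,mascolell85,balasko88}. The set
$\mathcal R$ is open. Over each of its components the equilibria form a finite covering, on which the
index is locally constant. The indices of the equilibria of each $\omega\in\mathcal R$ sum to $+1$.

\begin{definition}[Monodromy groups]
For $\omega\in\mathcal R$, let $\Mon(\omega)$ be the group of permutations of the equilibria of $\omega$
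obtained by lifting all loops in $\mathcal R$ based at $\omega$. Let $\Mon_0(\omega)\le\Mon(\omega)$ be
the subgroup obtained from loops with constant total resources.
\end{definition}

Equality with a given permutation group is always understood after numbering the equilibria of each
index. Our consumers will be described through their price indices.

\begin{definition}[Log price index]
A \emph{log price index} is a $C^\infty$ function $v\colon\R^L_{++}\to\R$ such that
$v(tp)=v(p)+\log t$, the Hessian $D^2v$ is negative definite, and the budget shares $p_j\partial_jv$
are bounded below by a positive constant.
\end{definition}

\begin{lemma}[Duality]\label{lem:dual}
For every log price index $v$ there is a smooth homothetic utility whose demand at prices $p$ and
wealth $w$ is $w\nabla v(p)$.
\end{lemma}

This is a standard argument; compare \cite{mantel74} and \cite[Appendix~A]{lm26}. A proof is given in
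Appendix~\ref{app:dual}.

\section{A formal model with prescribed monodromy}\label{sec:formal}

In this section there are no consumers. We study the equation $F(z)=a(z)$ in the plane $\R^2=\C$. The
fixed map $F$ will later encode preferences, and the variable map $a$ will encode endowments. The map
$a$ ranges over the eight-dimensional space
\[
\mathcal Q=\{\,z\mapsto a_0(z)+\ip{\nu}{z}z:\ a_0\text{ affine},\ \nu\in\R^2\,\}.
\]
The affine maps form a subspace $\mathcal A\subset\mathcal Q$, which will correspond to redistributions
of fixed total resources.

\subsection{A planar map with the largest monodromy}

Constant maps $a$ are enough to obtain the whole group $\Sy_{k+1}\times\Sy_k$.

\begin{lemma}[Full monodromy]\label{lem:full}
For each $k\ge1$ there are a smooth map $F_0\colon\C\to\C$, equal to the identity outside a compact set,
and a bounded connected open set $B$ of regular values with the following property. Each $b\in B$ has
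$k+1$ preimages with positive Jacobian determinant and $k$ with negative determinant, and the covering
$F_0^{-1}(B)\to B$ has monodromy group $\Sy_{k+1}\times\Sy_k$.
\end{lemma}

\begin{proof}
Put $P_+(z)=z^{k+1}-(k+1)z$. Put $P_-(z)=z^k-kz$ if $k\ge2$, and $P_-(z)=z$ if $k=1$. The critical
points of these polynomials are simple and their critical values are distinct. Those of $P_+$ have
modulus $k$, and those of $P_-$ have modulus $k-1$. Let $B$ be the disk $|b|<k+1$ with the critical
values of $P_+$ and $\overline{P_-}$ removed.

Choose $R>k+1$ such that $|P_\pm(z)|>k+1$ for $|z|\ge R$, and set
\[
F_0(z)=\begin{cases}
P_+(z-2R),&|z-2R|\le R,\\
\overline{P_-(z+2R)},&|z+2R|\le R,\\
z,&|z|\ge4R.
\end{cases}
\]
What remains is a disk with two holes. On its boundary $F_0$ takes values in $\{|w|>k+1\}$, with winding
numbers $k+1$ and $-k$ on the inner circles and $1$ on the outer circle. Since $(k+1)-k=1$, the map
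extends smoothly over this region with values in $\{|w|>k+1\}$. The preimages of $b\in B$ are therefore
those supplied by the two polynomials.

The group $\pi_1(B)$ is generated by loops around the punctures. Each acts as a transposition on one of
the two classes of preimages and trivially on the other. The action on each class is transitive,
because $B$ is a homotopy equivalent subset of the punctured plane, whose preimage under either
polynomial is connected. A transitive group generated by transpositions is the full symmetric group.
\end{proof}

\subsection{Isolating a subgroup}

A subgroup $G$ is generated by suitable loops in $B$. These loops cross one another, and a path that
turns at a crossing may produce a permutation outside $G$. We remove the crossings by giving $a$ a small
linear part. We then enclose the resulting graph by parameters at which there are too many zeros.

\begin{proposition}[Isolation]\label{prop:isolate}
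Let $k\ge1$ and $G\le\Sy_{k+1}\times\Sy_k$. There are a smooth map $F\colon\R^2\to\R^2$, a finite
connected polygonal graph $\Gamma\subset\mathcal A$, a compact neighborhood $N$ of $\Gamma$ in
$\mathcal Q$ that deformation retracts onto $\Gamma$, and disjoint compact subsets $K,D_1,\dots,D_q$ of
the open unit disk, the $D_j$ being disks, such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item for $a\in\Gamma$, all zeros of $F-a$ lie in $K$, and $F(z)=z$ and $|a(z)|<|z|$ whenever $|z|\ge1$;
\item for $a\in N$, the map $F-a$ has no zero on $\partial K$ and exactly $2k+1$ zeros in $K$, of which
$k+1$ have positive and $k$ have negative Jacobian determinant; the monodromy group of these zeros over
$\Gamma$ is $G$;
\item $\partial N$ is a union of compact sets $Y_1,\dots,Y_q$ such that, for $a\in Y_j$, the map $F-a$
has no zero on $\partial D_j$ and has nonzero degree on $D_j$.
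\end{enumerate}
\end{proposition}

\begin{proof}
Conjugation by a dilation preserves $\mathcal A$ and $\mathcal Q$. It is therefore enough to prove the
statement with the unit disk replaced by some large disk. Take $F_0$ and $B$ from Lemma~\ref{lem:full}.

\emph{Step 1: a graph in general position.} Represent generators of $G$ by polygonal loops in $B$ with
a common base point. This gives a finite connected simplicial graph $X$ and a map
\[
X\ni t\longmapsto(b_1(t),b_2(t),\varphi(t))\in B\times\R,
\]
affine on edges, such that the covering pulled back by $(b_1,b_2)$ has monodromy group $G$. Move the
vertices slightly into general position. Then the map is an embedding and $b_2$ is nonconstant on each
edge. Moreover, in the projection to $B$, no three vertices are collinear and no three edges meet except
at a common vertex.

For $s\in\R$ let $C_s=\{(b_1(t)+s\varphi(t),\,b_2(t)):t\in X\}$. For small $s$ the edges of $C_s$ cross
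in the same pattern as those of $C_0$. Triangulate a large square so that $C_0$, subdivided at its
crossings, is a subcomplex. Moving the vertices then carries $C_0$ to $C_s$ by a homeomorphism of the
plane close to the identity. Choose one small closed disk in each component of $\R^2\setminus C_0$, and
call these disks $O_1,\dots,O_n$. It follows that, for some $s_0>0$ and all $|s|\le s_0$, the disks miss
$C_s$ and every component of $\R^2\setminus C_s$ contains one of them.

The map $F_0$ has degree one and so is onto. After composing it with a compactly supported
diffeomorphism of its domain, we may assume that $F_0(0,j)$ is the center of $O_j$ for $j=1,\dots,n$.
The conclusions of Lemma~\ref{lem:full} are unaffected. Choose $\eta\in(0,1)$ with
$F_0([-\eta,\eta]\times\{j\})\subset O_j$ for all $j$. For $0<\delta\le s_0$ put
\[
a_t(z)=\bigl(b_1(t)+\delta\varphi(t)z_1,\ b_2(t)\bigr),\qquad \Gamma=\{a_t:t\in X\}.
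\]
This is an embedded polygonal graph in $\mathcal A$. For small $\delta$, the zeros of $F_0-a_t$ stay in a
fixed compact set, are nondegenerate, and form the same covering of $X$ as for $\delta=0$. Fix such a
$\delta$, small enough that, for some $R$, we also have $F_0(z)=z$ and $|a_t(z)|\le|z|/2$ whenever
$|z|\ge R$.

\emph{Step 2: test points.} Write $\Gamma(z)=\{a_t(z):t\in X\}=C_{\delta z_1}$, and let
\[
T=\{|z|\ge R\}\ \cup\ \bigcup_{j=1}^n\,[-\eta,\eta]\times\{j\}.
\]
The set $T$ is closed, and $F_0(z)\notin\Gamma(z)$ for $z\in T$. We claim:
\begin{equation}\label{eq:claim}
\parbox{0.82\textwidth}{for each $a\in\mathcal Q\setminus\Gamma$ there is $z\in T$ such that $a(z)$ and
$F_0(z)$ lie in the same component of $\R^2\setminus\Gamma(z)$.}
\end{equation}
For $|z|\ge R$, the point $F_0(z)=z$ lies in the unbounded component. If the second coordinate of $a$ is
not constant, it is an unbounded polynomial, and its modulus exceeds $\max|b_2|$ at some such $z$. Then
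$a(z)$ also lies in the unbounded component.

Suppose the second coordinate is constant. Then $\nu=0$, so $a$ is affine. If its first coordinate
depends on $z_2$, take $z=(0,z_2)$ with $z_2$ large. Then $\Gamma(z)=C_0$, and again $a(z)$ lies in the
unbounded component.

In the remaining case $a(z)=(\alpha+\alpha'z_1,\beta)$. Only finitely many $t$ satisfy $b_2(t)=\beta$.
For each of them $a\ne a_t$, so $a(z)=a_t(z)$ for at most one value of $z_1$. Hence there is
$z_1\in[-\eta,\eta]$ with $(\alpha+\alpha'z_1,\beta)\notin C_{\delta z_1}$. The component containing this
point contains some $O_j$, and $z=(z_1,j)$ proves \eqref{eq:claim}.

\emph{Step 3: extra zeros on the boundary.} The zeros of $F_0-a$ for $a\in\Gamma$ form a compact set
disjoint from $T$. Let $K$ be a compact neighborhood of this set, also disjoint from $T$. The graph
$\Gamma$ has arbitrarily small compact neighborhoods that deformation retract onto it. By the implicit
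function theorem and compactness, we can choose one, $N$, for which (ii) holds with $F_0$ in place of
$F$.

Let $a\in\partial N$, and let $z$ be given by \eqref{eq:claim}. Choose a connected open set $\Lambda$,
with compact closure in $\R^2\setminus\Gamma(z)$, that contains $F_0(z)$ and a closed disk $E$ centered
at $a(z)$. By continuity there are an open disk $V\ni z$ disjoint from $K$, and a compact neighborhood
$Y$ of $a$ in $\partial N$, such that
\[
F_0(z')\in\Lambda,\qquad \Lambda\cap\Gamma(z')=\emptyset,\qquad a'(z')\in\operatorname{int}E
\qquad(z'\in V,\ a'\in Y).
\]
Finitely many of these neighborhoods, $Y_1,\dots,Y_q$, cover $\partial N$. Denote the associated sets by
$\Lambda_j,E_j,V_j$. Choose pairwise disjoint closed disks $D_j'\subset V_j$ and smaller concentric disks
$D_j$. Modify $F_0$ in the interior of $D_j'$, keeping its values in $\Lambda_j$, so that it maps $D_j$
affinely onto $E_j$. This can be done smoothly because $F_0|_{\partial D_j'}$ and $\partial E_j$ are both
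null-homotopic in the connected open set $\Lambda_j$. Call the resulting map $F$.

No zero is created for $a\in\Gamma$, since $\Lambda_j$ misses $\Gamma(z')$ for $z'\in D_j'$. Nothing has
changed near $K$ or outside a compact set. This gives (i) and (ii). For $a\in Y_j$ we have
$a(D_j)\subset\operatorname{int}E_j$ and $F(\partial D_j)=\partial E_j$. Deforming $a$ linearly to the
center of $E_j$ shows that $F-a$ has degree $\pm1$ on $D_j$, which is (iii).
\end{proof}

\section{Global realization in dimension three}\label{sec:three}

We now take $L=M=3$ and turn the planar equation into an equilibrium equation. The identification must
hold at all prices, since an unnoticed equilibrium could become singular. It must also hold at all
nearby endowments, since every regular loop counts.

\subsection{From a planar map to three consumers}

Let $\zeta$ be a primitive cube root of unity, let $c_j=\zeta^j$, and let $\Delta\subset\C$ be the open
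triangle with vertices $c_1,c_2,c_3$. Normalize prices by $p_1+p_2+p_3=1$ and identify $p$ with
$y=\sum_jp_jc_j\in\Delta$. An endowment determines two affine maps of $y$,
\[
\ell(y)=\sum_iw_i\in\R,\qquad A(y)=\sum_iw_ic_i\in\R^2,
\]
and is recovered from them by
\begin{equation}\label{eq:omega}
\omega_{ij}=\tfrac13\bigl(\ell(c_j)+2\ip{A(c_j)}{c_i}\bigr).
\end{equation}
Thus $(\ell,A)$ are linear coordinates on endowments, and $\ell\equiv1$ means $r=(1,1,1)$. The pair
$(1,y/2)$ is the strictly positive endowment $\omega^0_{ij}=\frac16+\frac12\delta_{ij}$.

The idea is to let the log price index of consumer $i$ contain the term $-|W(y)-c_i|^2$, for a map $W$
of our choice. A wealth-weighted sum of these terms depends on the endowment, up to terms constant in
$y$, only through $\ell$ and $A$.

\begin{proposition}[Global equilibrium equation]\label{prop:global}
Let $W\colon\overline\Delta\to\R^2$ be smooth and sufficiently $C^2$-close to $y\mapsto y/2$. There are
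three log price indices such that, for every endowment $(\ell,A)\in\Omega$, the equilibria are exactly
the zeros in $\Delta$ of
\begin{equation}\label{eq:Phi}
\Phi=\ell\,W-A+5\,(DW)^{-\top}\nabla\ell+\ell\,\Psi .
\end{equation}
An equilibrium is regular if and only if $\det D\Phi\ne0$, and its index is the sign of this
determinant. The map $\Psi$ does not depend on the endowment, vanishes for $|y|\le\frac14$, and
satisfies
\begin{equation}\label{eq:outward}
\ip{\Psi(y)}{y-o}\ge0\qquad(y\in\Delta,\ |o|\le\tfrac18).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The individual terms.} Put $\psi_i=\exp(-\frac15|W-c_i|^2)$ on $\overline\Delta$. When $W=y/2$,
\[
\frac{D^2\psi_i}{\psi_i}=-\frac1{10}I+\frac1{25}\Bigl(\frac y2-c_i\Bigr)\Bigl(\frac y2-c_i\Bigr)^{\!\top}
\preceq-\frac1{100}I,
\]
because $|y/2-c_i|\le\frac32$. Hence $D^2\psi_i$ remains negative definite when $W$ is $C^2$-close to
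$y/2$, and also when $c_i$ is moved slightly. Let $e_i$ be the extension of $\psi_i$ to $\R^3_{++}$ that
is homogeneous of degree one. Its Hessian is negative semidefinite with kernel $\R p$, and
$p\cdot\nabla e_i=e_i>0$. Therefore $D^2\log e_i$ is negative definite. Also, $\partial_je_i$ is the value
at $c_j$ of a tangent plane of the concave function $\psi_i$, so $\partial_je_i\ge\psi_i(c_j)>0$.

\emph{A common boundary term.} Let $\gamma(p)=(p_1p_2p_3)^{1/3}$, and let $s_*>0$ be its minimum on the
disk $|y|\le\frac14$, which lies inside $\Delta$. Choose a smooth concave nondecreasing function
$\kappa\colon(0,\infty)\to(0,1]$ that is proportional to $s$ near $0$ and equals $1$ for $s\ge s_*$. Let
$g$ be the degree-one extension of the concave function $\kappa\circ\gamma$ from the simplex. Then $g$
is concave, and on the simplex
\[
p_j\partial_j\log g=(1-\tau)p_j+\tau/3,\qquad
\tau=\gamma\,\kappa'(\gamma)/\kappa(\gamma)\in[0,1].
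\]
Since $\tau=1$ near the boundary of the simplex, these shares are bounded below by a positive constant.
It follows that $v_i=\frac12\log e_i+\frac12\log g$ is a log price index. On the simplex,
\begin{equation}\label{eq:vi}
v_i=h-\tfrac1{10}|W-c_i|^2,\qquad h=\tfrac12\log(\kappa\circ\gamma).
\end{equation}
The function $h$ is concave, and it attains its maximum $0$ at every point with $|y|\le\frac14$.

\emph{The equilibrium equation.} Excess demand is $Z=\sum_iw_i\nabla v_i-r$. By Walras' law, it vanishes
if and only if it annihilates the tangent plane of the simplex. In the coordinate $y$, the restriction
of the covector $Z$ to that plane is
\[
\ell\,\nabla h-\tfrac15(DW)^\top(\ell W-A)-\nabla\ell=-\tfrac15(DW)^\top\Phi,
\qquad \Psi:=-5\,(DW)^{-\top}\nabla h .
\]
At a zero, the form \eqref{eq:form} therefore has matrix $\frac15(DW)^\top D\Phi$, and $\det DW>0$.

Finally, $\nabla h=0$ for $|y|\le\frac14$. If $\nabla h(y)\ne0$ and $|o|\le\frac18$, then
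$y'=o-\frac18\nabla h/|\nabla h|$ is a maximum point of $h$. Concavity gives
$\ip{\nabla h(y)}{y'-y}\ge0$, that is, $\ip{-\nabla h}{y-o}\ge\frac18|\nabla h|$. Since $|y-o|\le2$,
inequality \eqref{eq:outward} follows as soon as $\|(DW)^{-\top}-2I\|\le\frac18$.
\end{proof}

\subsection{One profile for all groups}

There are only countably many groups to realize. We place a small copy of each formal model on its own
plateau of a monotone map. Monotonicity prevents one copy from creating equilibria for the endowments
used by another.

\begin{proposition}[A universal three-good profile]\label{prop:universal}
There are three log price indices on $\R^3_{++}$ with the following property. For every $k\ge1$ and every
$G\le\Sy_{k+1}\times\Sy_k$, some $\omega\in\mathcal R$ with total resources $(1,1,1)$ has exactly $2k+1$
equilibria and $\Mon_0(\omega)=\Mon(\omega)=G$.
\end{proposition}

\begin{proof}
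Enumerate the pairs $(k,G)$ by $m=1,2,\dots$, and let $F_m,\Gamma_m,N_m$ be given by
Proposition~\ref{prop:isolate}.

\emph{Step 1: the map $W$.} Choose intervals $I_m=[s_m-\rho_m,s_m+\rho_m]$, with $\rho_m>0$ and
$s_m\to0$, lying in the interiors of pairwise disjoint closed intervals $I_m'\subset(0,\frac1{12})$. Let
$f\colon\R\to\R$ be smooth and nondecreasing, with $f'=0$ exactly on $\{0\}\cup\bigcup_mI_m$. Put
\[
\Pi(y)=(f(y_1),f(y_2)),\qquad o_m=(s_m,s_m),\qquad g_m(y)=\ip{\Pi(y)-\Pi(o_m)}{y-o_m}.
\]
Then $|o_m|<\frac18$ and $g_m\ge0$, and $g_m$ vanishes exactly on the square $I_m^2$. Let $\chi_m$ be a
smooth cutoff supported in $(I_m')^2$ and equal to $1$ on an open neighborhood $U_m$ of $I_m^2$. Define
\[
H_m(y)=\chi_m(y)\,F_m\Bigl(\frac{y-o_m}{\rho_m}\Bigr),\qquad
W=\frac y2+\Pi+\sum_m\eps_mH_m .
\]
We take $f$ and the numbers $\eps_m>0$ so small that the series converges in $C^\infty$ and
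Proposition~\ref{prop:global} applies. Finitely many further upper bounds on each $\eps_m$ are imposed
below. None of them depends on the other $\eps_l$.

\emph{Step 2: the endowments.} Fix $m$, and write $z=(y-o_m)/\rho_m$ and $W_m(y)=y/2+\Pi(o_m)$. To
$a(z)=a_0(z)+\ip{\nu}{z}z$ in $\mathcal Q$ associate
\[
\ell=1+\eps_m\ell_1,\qquad
A=W_m+\eps_m\bigl(a_0(z)+\ell_1W_m(o_m)+10\nabla\ell_1\bigr),
\qquad \ell_1=-\frac2{\rho_m}\ip{\nu}{z},
\]
with gradients taken in $y$. This identifies $\mathcal Q$ affinely with the hyperplane
$\mathcal H=\{\ell(o_m)=1\}$, and $\mathcal A$ with $\{\ell\equiv1\}$. If $f$ and $\eps_m$ are small, all
endowments in $N_m$ are close to $\omega^0$ and hence strictly positive.

On the disk $|z|\le1$ we have $\Psi=0$ and $W=W_m+\eps_mF_m(z)$. Substituting in \eqref{eq:Phi} and using
$W_m(y)=W_m(o_m)+\rho_mz/2$ gives
\begin{equation}\label{eq:local}
\Phi/\eps_m=F_m(z)-a(z)+\eps_m\ell_1F_m(z)+5\bigl((DW)^{-\top}-2I\bigr)\nabla\ell_1 .
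\end{equation}
The last two terms vanish for $a\in\Gamma_m$. They are $O(\eps_m)$ in $C^1$, uniformly for $a\in N_m$.
Properties (ii) and (iii) of Proposition~\ref{prop:isolate} survive a sufficiently small perturbation of
this kind. So, for small $\eps_m$, the equilibria with $z\in K$ form a $(2k+1)$-sheeted covering of $N_m$
whose monodromy group over $\Gamma_m$ is $G$. Every endowment in $\partial N_m$ has at least one further
equilibrium.

\emph{Step 3: there are no other equilibria over $\Gamma_m$.} Let $a\in\Gamma_m$. By \eqref{eq:local} and
property (i), all equilibria with $|z|\le1$ have $z\in K$. For $|z|\ge1$, equations \eqref{eq:Phi} and
\eqref{eq:outward} give
\[
\ip{\Phi}{y-o_m}\ \ge\ g_m+\eps_m\ip{H_m-a(z)}{y-o_m}+\sum_{l\ne m}\eps_l\ip{H_l}{y-o_m}.
\]
On $U_m$ the sum vanishes, and the middle term equals $\eps_m\rho_m\ip{z-a(z)}{z}$, which is positive by
(i).

On $\overline\Delta\setminus U_m$ the function $g_m$ has a positive minimum. There the middle term is at
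most $g_m/3$ in absolute value if $\eps_m$ is small. At each point at most one term of the sum is
nonzero, and the $l$th term is supported in $(I_l')^2$. The function $(f(x)-f(s))(x-s)$ is positive on the
compact set $I_l'\times(\{0\}\cup\{s_j:j\ne l\})$. Hence the functions $g_m$, $m\ne l$, have a common
positive lower bound on $(I_l')^2$. For small $\eps_l$, the $l$th term is therefore at most $g_m/3$ in
absolute value, simultaneously for all $m\ne l$.

Thus $\Phi\ne0$ for $|z|\ge1$. Every endowment in $\Gamma_m$ is regular and has exactly $2k+1$
equilibria.

\emph{Step 4: the group.} Let $\omega\in\Gamma_m$. Total resources are constant on $\Gamma_m$, so
$G\le\Mon_0(\omega)$. Conversely, take a loop in $\mathcal R$ based at $\omega$. Preferences are
homothetic, so dividing all endowments by $\ell(o_m)$ changes neither the equilibria nor their
regularity. We may thus assume that the loop lies in $\mathcal H$. Each of its points has exactly $2k+1$
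equilibria, so by Step~2 it cannot meet $\partial N_m$. It therefore stays in $N_m$, and its equilibria
are those of the covering in Step~2. Since $N_m$ deformation retracts onto $\Gamma_m$, its monodromy lies
in $G$.
\end{proof}

\section{Realization with any number of goods and consumers}\label{sec:any}

Further goods can be merged into a composite commodity, and further consumers can be copies of the
third. Both operations are exact, so they preserve the whole equilibrium covering.

Let $L,M\ge3$, and put $\gamma(x)=(x_3\cdots x_L)^{1/(L-2)}$ for $x\in\R^L_{++}$. Given three-good log
price indices $v_1,v_2,v_3$, define
\[
\widehat v_i(p)=v_{\min\{i,3\}}\bigl(p_1,p_2,\gamma(p)\bigr),\qquad i=1,\dots,M.
\]
For an endowment $\omega$ with total resources $r$, let $\Lambda\omega$ be the three-good,
three-consumer endowment obtained as follows. Replace the holdings of goods $3,\dots,L$ by the amount
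$\sum_{j\ge3}\omega_{ij}\gamma(r)/r_j$ of a single good, and add up the endowments of consumers
$3,\dots,M$. The continuous map $\Lambda$ has a linear right inverse $\Lambda^*$, which divides the third
good equally among goods $3,\dots,L$ and the third endowment equally among consumers $3,\dots,M$.

\begin{lemma}[Exact reduction]\label{lem:reduce}
The $\widehat v_i$ are log price indices. The equilibria of $\omega$ correspond bijectively, and
continuously in $\omega$, to those of $\Lambda\omega$. The correspondence preserves regularity and
index. Consequently, for a regular three-good, three-consumer endowment $\omega'$,
\[
\Mon_0(\omega')\le\Mon_0(\Lambda^*\omega')\le\Mon(\Lambda^*\omega')\le\Mon(\omega').
\]
\end{lemma}

\begin{proof}
Homogeneity and the lower bound on budget shares are immediate. With $v=v_{\min\{i,3\}}$, the Hessian of
$\widehat v_i$ in a direction $\xi$ is
\[
D^2v\bigl[(\xi_1,\xi_2,d\gamma(\xi))\bigr]+\partial_3v\;D^2\gamma[\xi].
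\]
Both terms are nonpositive. The second vanishes only if $(\xi_3,\dots,\xi_L)$ is proportional to
$(p_3,\dots,p_L)$, and then the first vanishes only if $\xi=0$.

Each consumer spends equal amounts on goods $3,\dots,L$. Excess demand therefore satisfies
$\widehat Z_j=e(p)/p_j-r_j$ for $j\ge3$, with a common function $e>0$. Hence every equilibrium lies in
the image $V$ of the linear map
\[
\iota(q)=\bigl(q_1,\ q_2,\ q_3\gamma(r)/r_3,\ \dots,\ q_3\gamma(r)/r_L\bigr).
\]
This map preserves wealth and satisfies $\widehat v_i\circ\iota=v_{\min\{i,3\}}$. By the chain rule,
\begin{equation}\label{eq:iota}
\iota^\top\widehat Z(\iota q,\omega)=Z(q,\Lambda\omega).
\end{equation}
The subspace $V'=\{\eta:\eta_1=\eta_2=0,\ \eta\cdot r=0\}$ is complementary to $V$. For $\eta\in V'$ we
have $\eta\cdot\widehat Z=e\sum_{j\ge3}\eta_j/p_j$, which vanishes for $p\in V$. So $\iota$ is a bijection
between the two equilibrium sets. At an equilibrium,
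\[
-\eta^\top J\xi=e\sum_{j\ge3}\eta_j\xi_j/p_j^2\qquad(\eta\in V').
\]
This is zero for $\xi\in V$ and positive for $\xi=\eta\ne0$. The form \eqref{eq:form} is thus block
triangular on $(V/\R p)\oplus V'$. One diagonal block is positive definite, and by \eqref{eq:iota} the
other is the form of the three-good economy. This proves the statement about regularity and index. The
inclusions follow by applying $\Lambda^*$ and $\Lambda$ to loops.
\end{proof}

\section{The monodromy groups of exchange economies}\label{sec:main}

We can now state the classification. Part (a) is the necessary condition given by the index theorem,
and part (c) says that it is sufficient as soon as there are three goods and three consumers.

\begin{theorem}[Classification of monodromy groups]\label{thm:main}
Consider smooth economies with $L$ goods and $M$ consumers.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
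\item For every profile, each regular endowment $\omega$ has $k+1$ equilibria of index $+1$ and $k$ of
index $-1$, for some $k\ge0$, and $\Mon_0(\omega)\le\Mon(\omega)\le\Sy_{k+1}\times\Sy_k$.
\item If $\min\{L,M\}\le2$, both groups are trivial.
\item If $\min\{L,M\}\ge3$, there are a profile of smooth homothetic utilities and a vector $r\gg0$ with
the following property. For every $k\ge1$ and every subgroup $G\le\Sy_{k+1}\times\Sy_k$, some regular
endowment $\omega$ with total resources $r$ has exactly $2k+1$ equilibria and
\[
\Mon_0(\omega)=\Mon(\omega)=G .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) holds because the indices sum to $+1$ and are constant along lifted paths; compare
\cite[Remark~3.5]{lm26}. Part (b) is Proposition~\ref{prop:two} below. For (c), apply
Lemma~\ref{lem:reduce} to the profile and endowments of Proposition~\ref{prop:universal}, and obtain the
utilities from Lemma~\ref{lem:dual}.
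\end{proof}

In particular, every finite group is a monodromy group of a three-good, three-consumer economy.

The main theorem of \cite{lm26} gives two loops with the same aggregate excess demand, one of endowments
and one of preferences. Both can be had with three consumers and complete control of the equilibria. The
permutation considered there is the case $k=1$, $\sigma\ne1$ of the next statement.

\begin{theorem}[Endowment and preference loops with three consumers]\label{thm:loops}
Let $L\ge3$, $k\ge1$ and $\sigma\in\Sy_{k+1}\times\Sy_k$. There are two loops of smooth economies with $L$
goods and three consumers such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item in the first, preferences and total resources are fixed;
\item in the second, endowments are fixed and only one consumer's preference varies;
\item at each parameter value, the two economies have the same aggregate excess demand at all prices;
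\item each economy has exactly $2k+1$ equilibria, all regular, and one circuit permutes them by $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $L=3$. After conjugating by a dilation, the map of Lemma~\ref{lem:full} satisfies
$F_0(y)=y$ for $|y|\ge\frac14$, and $B\subset\{|b|<\frac14\}$. Choose a smooth loop $b(\theta)$ in $B$ with
monodromy $\sigma$. Put $\mu(y)=p\cdot\omega_3^0>0$. For small $\eps>0$ take
\[
W=\frac y2+\eps\mu F_0,\qquad \ell\equiv1,\qquad A=\frac y2+\eps\mu\,b(\theta).
\]
Then $\Phi=\eps\mu\,(F_0-b(\theta))+\Psi$. For $|y|\ge\frac14$, inequality \eqref{eq:outward} gives
$\ip{\Phi}{y}>0$. For $|y|\le\frac14$ we have $\Psi=0$. The equilibria are therefore the preimages of
$b(\theta)$ under $F_0$, with the same signs. This proves (a) and (d).

By \eqref{eq:omega}, the endowments are $\omega_i^0+\tau_i\omega_3^0$, where
$\tau_i=\frac23\eps\ip{b(\theta)}{c_i}$. Relative to $\omega^0$, excess demand has changed by
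$(p\cdot\omega_3^0)\nabla\sum_i\tau_iv_i$. The same change results from keeping the endowment $\omega^0$
and replacing $v_3$ by $v_3+\sum_i\tau_iv_i$. Now $\sum_i\tau_i=0$ and $\sum_i\tau_ic_i=\eps b(\theta)$.
So, up to an additive constant, the new function is \eqref{eq:vi} with $c_3$ replaced by
$c_3+\eps b(\theta)$. For small $\eps$ it is a log price index, by the proof of
Proposition~\ref{prop:global}. This gives (b) and (c).

For $L>3$, apply Lemma~\ref{lem:reduce} with $M=3$ to both loops. The identity in (c) is preserved because
$v\mapsto\widehat v$ and $\Lambda^*$ are linear.
\end{proof}

\section{Why two consumers are not enough}\label{sec:two}

Loi and Matta rule out monodromy with two goods by ordering the equilibria by relative price
\cite[Theorem~10.1]{lm26}. With two consumers the same principle applies to a different order. It is the
order along the contract curve, familiar from \cite{negishi60,balasko14}.

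\begin{proposition}[Two goods or two consumers]\label{prop:two}
If $\min\{L,M\}\le2$, every loop of regular smooth economies has trivial monodromy. This remains true
when the utilities also vary, provided utilities and demands are jointly continuous in the parameter and
the equilibria form a finite covering of the loop.
\end{proposition}

\begin{proof}
With one good or one consumer the equilibrium is unique. Otherwise it is enough to find a continuous real
function on the covering that is injective on each fibre. Lifted paths then keep their order, and an
order-preserving permutation of a finite set is the identity.

For $L=2$ take the relative price. For $M=2$ take the equilibrium utility of consumer~$1$. Suppose two
equilibria give that consumer the same utility. Both allocations are Pareto optimal, so they also give
consumer~$2$ the same utility. By strict quasiconcavity the allocations coincide, since otherwise their
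average would dominate them. Both prices are then proportional to $\nabla u_1$ at the common bundle.
\end{proof}

The number of consumers in Theorem~\ref{thm:loops} is therefore optimal. One might still hope to move
only two endowments in a larger economy. The next result shows that such transfers can produce neither a
transposition nor a permutation without fixed points.

\begin{proposition}[Bilateral transfers]\label{prop:bilateral}
Suppose that along a loop in $\mathcal R$ only $\omega_1$ and $\omega_2$ vary, and that their sum $d$ is
constant. Then the monodromy fixes at least one equilibrium, and it moves either none or at least four.
\end{proposition}

\begin{proof}
For normalized $p$ and $s\in(0,1)$, let $\widetilde Z(p,s)\in\R^{L-1}$ be reduced excess demand when
consumers $1$ and $2$ have wealths $s\,p\cdot d$ and $(1-s)\,p\cdot d$. This map does not depend on the
loop parameter $\theta$. The equilibria are the zeros of $(\widetilde Z,g_\theta)$, where
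$g_\theta=s-p\cdot\omega_1(\theta)/p\cdot d$, and these zeros are nondegenerate. Let $K$ be a compact
neighborhood of all of them.

By Sard's theorem, choose a small regular value $\eta$ of $\widetilde Z$. The zeros of
$(\widetilde Z-\eta,g_\theta)$ in $K$ are interior and nondegenerate, and they form an isomorphic covering
of the loop. They are the simple zeros of $g_\theta$ on the fixed one-manifold
$\widetilde Z^{-1}(\eta)\cap\operatorname{int}K$, and each stays in one component of it.

On a component that is an interval, the zeros keep their order and are fixed. On a circle their number
is even. The monodromy preserves their cyclic order and the direction of each sign change, so it is a
rotation by an even number of places. Such a rotation moves none or at least four. Since the total number
of zeros is odd, some zero lies on an interval.
\end{proof}

\section{Monodromy with CES preferences}\label{sec:ces}

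The smallest case of the classification has three goods, three consumers and three equilibria. It occurs
with a common elasticity of substitution equal to $\frac13$. Each consumer favors one good and owns most
of it.

\begin{theorem}[An explicit loop]\label{thm:ces}
Let $\zeta$ be a primitive cube root of unity. For $i,j\in\{1,2,3\}$ and $\lambda\in\C$ with
$|\lambda|=1$, put
\[
u_i(x)=-\frac{10^6}{x_i^{2}}-\sum_{j\ne i}\frac1{x_j^{2}},\qquad
\omega_{ij}(\lambda)=5001\,\delta_{ij}+16+\re\bigl(\lambda\zeta^{-i-j}\bigr).
\]
Total resources are $5049$ units of each good. For every $\lambda$ there are exactly three equilibria, all
regular. One is $(1,1,1)$, with index $-1$. The other two have index $+1$, are locally asymptotically
stable under t\^atonnement, and are exchanged when $\lambda$ goes once around the circle. At $\lambda=1$
they are
\[
(64,\,64,\,27)\qquad\text{and}\qquad(512,\,512,\,1331).
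\]
\end{theorem}

\begin{proof}
\emph{Reduction to a cubic.} Put $a_{ij}=1+99\delta_{ij}$ and $t_j=p_j^{1/3}$, and normalize prices by
$\sum_jt_j=3$. With $S_i=\sum_ja_{ij}t_j^2$, consumer $i$ demands $a_{ij}w_i/(t_jS_i)$ units of good $j$.
Define $f_i=(51t_i-\frac32)S_i-w_i$. Since $\sum_ia_{ij}(51t_i-\frac32)=5049\,t_j$, we have
\begin{equation}\label{eq:cesZ}
Z_j=-\frac1{t_j}\sum_ia_{ij}\frac{f_i}{S_i},\qquad \sum_if_i=0 .
\end{equation}
The matrix $(a_{ij})$ is invertible, so the equilibria are the zeros of $f$.

For $\xi\in\R^3$ write $[\xi]=\frac23\sum_j\xi_j\zeta^j$. The kernel of this map consists of the constant
vectors. Let $z=[t]$, so that $t_j=1+\re(z\zeta^{-j})$. Taking powers coordinatewise, direct expansion
gives
\[
[t^2]=2z+\tfrac12\bar z^2,\qquad
[t^3]=3z+\tfrac32\bar z^2+\tfrac34|z|^2z,\qquad
\sum_jt_j^2=3+\tfrac32|z|^2 .
\]
Also $[w]=5001[t^3]+\frac32\lambda\overline{[t^3]}$. Therefore
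\begin{align*}
[f]&=48[t^3]-\tfrac{297}2[t^2]+51z\bigl(3+\tfrac32|z|^2\bigr)-\tfrac32\lambda\overline{[t^3]}\\
&=\tfrac{225}2|z|^2z-\tfrac94\bar z^2-\tfrac92\lambda\bigl(\bar z+\tfrac12z^2+\tfrac14|z|^2\bar z\bigr).
\end{align*}
Thus $z=0$ is a zero, and for $z\ne0$,
\begin{equation}\label{eq:cubic}
[f]=\frac{225}2\,\bar z\Bigl(z^2-\frac\lambda{25}-E(z)\Bigr),\qquad
E(z)=\frac{\bar z}{50}+\frac\lambda{25}\Bigl(\frac{z^2}{2\bar z}+\frac{|z|^2}4\Bigr).
\end{equation}

\emph{Counting the zeros.} For $s\in[0,1]$ consider the nonzero solutions of $z^2=\lambda/25+sE(z)$. Each
satisfies
\[
\bigl||z|^2-0.04\bigr|\le0.04\,|z|+0.01\,|z|^2,\qquad\text{hence}\qquad 0.18\le|z|\le\tfrac29 .
\]
This annulus corresponds to strictly positive prices. On it,
\[
\|DE\|\le\tfrac1{50}+\tfrac1{25}\bigl(\tfrac32+\tfrac19\bigr)<0.09\le\tfrac14|2z| .
\]
All solutions are therefore nondegenerate, and they form a finite covering of the cylinder of pairs
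$(\lambda,s)$. At $s=0$ they are the two square roots of $\lambda/25$. So at $s=1$ there are also exactly
two, and one circuit exchanges them. For $\lambda=1$ they are $z=-\frac2{11}$ and $z=\frac29$, which give
the stated prices.

\emph{Indices and stability.} At an equilibrium, \eqref{eq:cesZ} shows that the form \eqref{eq:form}, in
the coordinate $z$, is
\begin{equation}\label{eq:cesform}
\tfrac32\sum_idf_i(\xi)\,d\log S_i(\eta)=\tfrac94\ip{d[f](\xi)}{d[\log S](\eta)} .
\end{equation}
At $z=0$, the map $d[f]=-\frac92\lambda\,d\bar z$ reverses orientation and $d[\log S]$ is a positive
multiple of $dz$. The index is $-1$.

At the other two equilibria, \eqref{eq:cubic} gives $d[f]=225|z|^2\bigl(dz-dE/(2z)\bigr)$, with
$|dE/(2z)|\le\frac14|dz|$. Moreover $S_i=99t_i^2+3+\frac32|z|^2$, so
\[
d\log S_i=\frac{198\,t_i}{S_i}\,dt_i+\frac{3\ip{z}{dz}}{S_i}.
\]
Since $t_i\in[\frac79,\frac{11}9]$, the first coefficient lies in $[1.6,\,2.45]$, and the last term is at
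most $0.011|dz|$ in absolute value. Using $|[\xi]|\le\sqrt{2/3}\,|\xi|$ and $|dt|=\sqrt{3/2}\,|dz|$, we
obtain $|d[\log S]-2\,dz|\le\frac12|dz|$. For $\eta=\xi\ne0$, the form \eqref{eq:cesform} is thus a
positive multiple of $\ip{\xi+\xi'}{\xi+\xi''}$ with $|\xi'|,|\xi''|\le\frac14|\xi|$. It is positive, which
gives index $+1$ and stability.
\end{proof}

The leading part $\bar z\,(z^2-\lambda/25)$ of \eqref{eq:cubic} is the formal map of
\cite[Section~3]{lm26} with its fixed root placed at the origin. Here it arises from CES demand itself.

\section{Implications for selection and price adjustment}\label{sec:implications}

In the example of \cite{lm26}, the fixed branch is a continuous selection of equilibrium prices. For
complete equilibrium sets this is forced when there are three equilibria, but not when there are five.

\begin{corollary}[Failure of continuous selection]
Over a component of $\mathcal R$ with at most three equilibria, there is always a continuous selection of
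equilibrium prices. For all $L,M\ge3$ there is a loop of regular smooth economies, with fixed preferences,
fixed total resources and five equilibria, over which there is none.
\end{corollary}

\begin{proof}
In the first case select the unique equilibrium, or the unique equilibrium of index $-1$. In the second,
apply Theorem~\ref{thm:main}(c) to the subgroup of $\Sy_3\times\Sy_2$ generated by the product of a
three-cycle and a transposition, and take a loop inducing that permutation. A continuous selection over
the loop would be a fixed point of it.
\end{proof}

Any rule that assigns an equilibrium to each economy on such a loop must therefore jump somewhere,
although no equilibrium ever appears, disappears or becomes singular.

Theorem~\ref{thm:ces} also gives monodromy a dynamic meaning. By compactness, the two stable branches
have neighborhoods of attraction of uniform size. Move the endowments around the loop in sufficiently
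small steps, and let t\^atonnement converge after each step. A market that starts at the prices
$(64,64,27)$ then ends at $(512,512,1331)$, with every endowment restored. The consumption of consumer~$3$
changes from approximately $(36.9,\,36.9,\,4916.7)$ to $(68.4,\,68.4,\,4977.3)$. A temporary sequence of
transfers thus leaves that consumer permanently with more of every good.

\section{Conclusion}\label{sec:conclusion}

The complete equilibrium covering of a smooth exchange economy can have nontrivial monodromy exactly when
there are at least three goods and at least three consumers. In that range, the index theorem is the
only restriction on the monodromy group, and a single profile of preferences realizes all admissible
groups. The smallest nontrivial case occurs with CES utilities and stable equilibria.

Two finer questions are not settled here. We do not know whether every admissible group can be realized
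with all equilibria of index $+1$ stable. Nor have we determined which of the permutations allowed by
Proposition~\ref{prop:bilateral} can be produced by transfers between two consumers.

\appendix

\section{From price indices to utilities}\label{app:dual}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Homogeneity gives $p\cdot\nabla v(p)=1$. Hence $\delta\le p_j\partial_jv\le1$ for some $\delta>0$, and
$\nabla v\colon\R^L_{++}\to\R^L_{++}$ is proper. Since $D^2v$ is negative definite, $\nabla v$ is also an
injective local diffeomorphism. Its image is open and closed, so it is a diffeomorphism.

Let $q$ be its inverse, and put $u(x)=q(x)\cdot x-v(q(x))$. Then $\nabla u=q\gg0$, and
$D^2u=(D^2v)^{-1}$ is negative definite. From $q(tx)=q(x)/t$ and $q(x)\cdot x=1$ we get
$u(tx)=u(x)+\log t$, so the preference is homothetic. The bundle $x=w\nabla v(p)=\nabla v(p/w)$ costs $w$
and satisfies $\nabla u(x)=p/w$. By strict concavity it is the demand.

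Finally, $x_j\partial_ju=x_jq_j\ge\delta$. If all coordinates of $x$ are at most $C$, integration gives
\[
u(x)\le u(C,\dots,C)+\delta\sum_j\log(x_j/C).
\]
Thus $u\to-\infty$ at the boundary of the orthant, and upper contour sets are closed in $\R^L$. Extending
$e^u$ by zero gives a continuous, monotone and convex preference on $\R^L_+$ with the same demand, so
these consumers also belong to the class used in \cite{lm26}.
\end{proof}

\end{document}
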